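\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Err}{{\rm Err}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\title{\bf $N$-Soliton Collision in the Manakov Model\\ at Finite Time and Finite Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsuchida showed that the passage of $N$ solitons of the Manakov model from $t=-\infty$ to $t=+\infty$ is a composition of pair collisions. We prove that pair collisions also govern the field while the collision is in progress. For arbitrary soliton parameters we obtain an explicit inequality, valid at every point of space-time, that contains his theorem. For independent random impact parameters we obtain a factorization at every density $\nu$. With high probability, the field in a given space-time box is reproduced to accuracy $\varepsilon$ by a cluster of at most $(2\nu+o(1))\log(1/\varepsilon)$ solitons on average, and all other solitons act only through the two-soliton collision law. This bound is uniform in $N$, in the number of components and in time, and it requires no separation of the eigenvalues. The coefficient $2\nu$ is optimal.
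\end{abstract}

\section{Introduction}

The Manakov model \cite{Manakov} is the integrable system
\begin{equation}
\ii\q_t+\q_{xx}+2\|\q\|^2\q=\boldsymbol{0},\qquad \q=(q_1,\dots,q_m).
\label{cNLS}
\end{equation}
Its solitons carry polarization vectors, which rotate in a collision. Tsuchida \cite{Tsuchida} proved that the map from the incoming to the outgoing states of $N$ solitons with distinct velocities is nevertheless a composition of $\binom N2$ pair collisions, taken in any order. The pair collision is therefore a Yang--Baxter map in the sense of Ref.~\cite{Veselov}. Other proofs were given by Ablowitz, Prinari and Trubatch \cite{APT} and by Caudrelier and Zhang \cite{CZ}. Huang, Ling and Su \cite{HLS} recently obtained the asymptotic states in the presence of radiation.

These results concern the limits $t\to\mp\infty$ at fixed $N$. They say nothing about the field during the collision. Tsuchida regarded the order of the pair collisions as a conceptual device. He also pointed out that the intuitive arguments for factorization \cite{Zakharov,Kulish} do not show that distant solitons leave a pair collision undisturbed. The question is most serious when $N$ is large and the density is finite. Many solitons then overlap at each point, the accumulated shifts are typically of order $N$, and the eigenvalues may be arbitrarily close to one another.

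We first explain what factorization means at finite time. Divide the solitons into a left set $L$, a cluster $C$ and a right set $R$. Starting from the incoming states, let the solitons collide pairwise until they stand in this order, and then discard $L$ and $R$. What remains is an exact $|C|$-soliton solution $\q_{L|C|R}$. If $\q$ is close to $\q_{L|C|R}$ in some region, then the solitons outside $C$ act there through pair collisions alone. We prove the following two statements.

\begin{enumerate}
\item[(a)] At every time, the solitons of every $N$-soliton solution can be ordered consistently with the centers that the pair collisions assign to them. The difference between $\q$ and the solution formed from the nearby solitons obeys an explicit bound (Theorem~\ref{det}). When no three centers come close, $\q$ is everywhere exponentially close to a solution with at most two solitons (Corollary~\ref{dilute}).
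\item[(b)] Let the impact parameters be independent, with $\nu$ solitons per soliton width, where $\nu$ is arbitrary. Let the eigenvalues and polarizations be arbitrary. Then in any fixed space-time box, with high probability, $\q$ is within $\varepsilon$ of $\q_{L|C|R}$, where $C$ has at most $(2\nu+o(1))\log(1/\varepsilon)$ members on average (Theorem~\ref{main}). The partition is also computed from pair collisions. No constant depends on $N$, on $m$, on the location of the box or on the spacing of the eigenvalues.
\end{enumerate}
Statement (b) is our main result. To our knowledge it is new even for $m=1$.

The closest earlier work is that of Doyon \cite{Doyon} on the KdV equation. He defines soliton positions at finite time and proves that, for large $N$, the solitons outside a mesoscopic cell can be projected out. Our $\q_{L|C|R}$ is the analogue of his projection. His results are deterministic. They assume conditions on the spectral parameters and on the density of the positions, and the persistence of the latter conditions in time is left open. Aggarwal \cite{Aggarwal} proved an approximate scattering relation for the Toda lattice in thermal equilibrium by means of Anderson localization. In both models the Lax operator is self-adjoint and there is no polarization. For the derivative nonlinear Schr\"odinger equation, Liu and Guo \cite{LG} estimated the effect of distant solitons at collision points, with constants that depend on the whole spectrum.

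Two ideas in our proof come from elsewhere. The first is to describe a multi-soliton solution by its dominant exponential term. Dimakis and M\"uller-Hoissen \cite{DMH} used this tropical limit to find Yang--Baxter maps for matrix solitons. The second is the threshold argument in the isolation lemma \cite{MVV,BV}, which we use to count the members of $C$. What we add is a bound on the error of the tropical description that is uniform in $N$ and allows for cancellations between terms (Proposition~\ref{cone} and Lemma~\ref{moment}).

In \S2 we write the $N$-soliton solution as a product and relate it to volumes. In \S3 we recall the collision laws and define $\q_{L|C|R}$. Statement (a) is proved in \S4 and statement (b) in \S5. Section 6 discusses the scope of the results.

\section{Product formula for the general $N$-soliton solution}

Let $e_0,\dots,e_m$ be the standard basis of $\mathbb C^{m+1}$, and identify $\mathbb C^m$ with $e_0^\perp$. Equation \eqref{cNLS} is the compatibility condition of
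\begin{equation}
\Psi_x=(-\ii\zeta\sigma+Q)\Psi,\qquad
\Psi_t=\bigl(-2\ii\zeta^2\sigma+2\zeta Q+\ii\sigma(Q_x-Q^2)\bigr)\Psi,
\label{Lax}
\end{equation}
where
\[
\sigma=\begin{pmatrix}1&0\\0&-I\end{pmatrix},\qquad
Q=\begin{pmatrix}0&\q\\-\q^\dagger&0\end{pmatrix}.
\]
For $\q=\boldsymbol 0$ a fundamental solution is $\e^{-\ii\theta\sigma}$, with $\theta(\zeta)=\zeta x+2\zeta^2t$.

Fix distinct eigenvalues $\zeta_j=\xi_j+\ii\eta_j$ with $\eta_j>0$, $j=1,\dots,N$. We write
\[
\theta_j=\theta(\zeta_j),\qquad v_j=-4\xi_j,\qquad \eta=\max_j\eta_j,\qquad v_*=\max_j|v_j|.
\]
The velocities $v_j$ need not be distinct. Let $P(p)$ be the orthogonal projector onto the line spanned by $p\ne0$, and put
\[
b_j(\zeta)=\frac{\zeta-\zeta_j}{\zeta-\zeta_j^*},\qquad
b_S=\prod_{j\in S}b_j,\qquad
G_j(\zeta;p)=I+\bigl(b_j(\zeta)-1\bigr)P(p).
\]
For $k\neq j$, the singular values of $G_k(\zeta_j;p)$ are $1$ and $|b_k(\zeta_j)|\in(0,1)$.

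Given nonzero vectors $p_1,\dots,p_N\in\mathbb C^{m+1}$, define $M_\emptyset=I$, $J_\emptyset=0$ and, for $j\notin S$,
\begin{equation}
M_{S\cup j}(\zeta)=G_j\bigl(\zeta;M_S(\zeta_j)p_j\bigr)M_S(\zeta),\qquad
J_{S\cup j}=J_S+4\eta_jP\bigl(M_S(\zeta_j)p_j\bigr).
\label{dress}
\end{equation}
Thus $J_S$ is Hermitian and $M_S=I+J_S/(2\ii\zeta)+O(\zeta^{-2})$. We use two standard facts of the dressing method \cite{ZS,TU,CZ}.
\begin{enumerate}
\item[(D1)] $M_S$ and $J_S$ do not depend on the order in which the elements of $S$ are added.
\item[(D2)] Suppose that each $p_j(x,t)$ is proportional to a solution of \eqref{Lax} with $\q=\boldsymbol0$ and $\zeta=\zeta_j$. Then the upper right $1\times m$ block $\q_S$ of $J_S$ solves \eqref{cNLS}, and $M_S\e^{-\ii\theta\sigma}$ solves \eqref{Lax} with the potential $\q_S$.
\end{enumerate}
The upper right block of $P(p)$ has norm at most $1/2$. Hence adding soliton $j$ changes the field by at most $2\eta_j$, and
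\begin{equation}
\|\q_S\|\le2\sum_{j\in S}\eta_j .
\label{amp}
\end{equation}
The matrix $M=M_S$ satisfies $M_x=-\ii\zeta[\sigma,M]+QM$. The coefficient of $\zeta^{-1}$ in the $00$ entry gives
\begin{equation}
\partial_x(J_S)_{00}=\|\q_S\|^2 .
\label{mass}
\end{equation}

The \emph{$N$-soliton solution $\q$ with data} $(\zeta_j,\gamma_j)$, where $\gamma_j\in\mathbb C^m\setminus\{0\}$, is obtained from $S=\{1,\dots,N\}$ and the vectors $p_j=\psi_j$,
\begin{equation}
\psi_j=z_je_0+\gamma_j,\qquad z_j=\frac{\e^{-2\ii\theta_j}}{\prod_{k\ne j}b_k(\zeta_j)} .
\label{psi}
\end{equation}
We denote the corresponding matrix $J_S$ by $J$. Note that $|\e^{-2\ii\theta_j}|=\e^{2\eta_j(x-v_jt)}$. For $N=1$ we get
\begin{equation}
\q=2\eta_1\sech\bigl(2\eta_1(x-v_1t)-\log\|\gamma_1\|\bigr)\,
\e^{-2\ii\,{\rm Re}\,\theta_1}\,\frac{\gamma_1^\dagger}{\|\gamma_1\|}.
\label{one}
\end{equation}
So a single vector, which we call the \emph{state} of the soliton, records its center, phase and polarization.

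We shall measure vectors such as $M_S(\zeta_j)p$ by volumes. Let $f_j(w)=\e^{\ii\zeta_jw}\in L^2(0,\infty)$. The vectors $f_jp_j\in L^2(0,\infty)\otimes\mathbb C^{m+1}$ are linearly independent, and their Gram matrix is
\[
\Gamma_{jk}=\frac{\ii\,p_j^\dagger p_k}{\zeta_k-\zeta_j^*}.
\]
The squared norm of their exterior product is $\det\Gamma$. The next lemma is the classical Schur recursion. It is closely related to Lemma~5.1 of Ref.~\cite{Tsuchida}.

\begin{lemma}\label{volume}
Let $\Xi=\bigwedge_{k\in S}f_kp_k$ and $j\notin S$. For every $p\in\mathbb C^{m+1}$,
\[
\|\Xi\wedge f_jp\|=(2\eta_j)^{-1/2}\,\|\Xi\|\,\|M_S(\zeta_j)p\| .
\]
\end{lemma}

\begin{proof}
Let $l\in S$, and write $G(\zeta)=G_l(\zeta;p_l)$. For any indices $i$ and $k$,
\[
G(\zeta_i)^\dagger G(\zeta_k)=I-\bigl(1-b_l(\zeta_i)^*b_l(\zeta_k)\bigr)P(p_l),\qquad
1-b_l(\zeta_i)^*b_l(\zeta_k)=\frac{2\ii\eta_l(\zeta_k-\zeta_i^*)}{(\zeta_l-\zeta_i^*)(\zeta_k-\zeta_l^*)} .
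\]
It follows that the Schur complement $\Gamma_{ik}-\Gamma_{il}\Gamma_{lk}/\Gamma_{ll}$ is the Gram matrix built from the vectors $G(\zeta_k)p_k$, $k\ne l$. Set $p_j=p$ and eliminate the elements of $S$ one after another. The product of the pivots is $\|\Xi\|^2$, and the last remaining entry is $\|M_S(\zeta_j)p\|^2/(2\eta_j)$.
\end{proof}

\section{Two-soliton collision}

If soliton $j$ were moved infinitely far to the left, the line of $\psi_j$ would tend to that of $e_0$. If it were moved infinitely far to the right, the line would tend to that of $\gamma_j$. For a partition $(L,C,R)$ of $\{1,\dots,N\}$, we \emph{freeze} a soliton $j\notin C$ by replacing $\psi_j$ with
\[
\psi_j^0=z_je_0\quad(j\in L),\qquad \psi_j^0=\gamma_j\quad(j\in R).
\]
The hypothesis of (D2) remains true. Let $J_{L|C|R}$ and $\q_{L|C|R}$ be the matrix and the field obtained when all of $L\cup R$ is frozen.

Let $A_S(\zeta)$ be the $m\times m$ matrix given by \eqref{dress} for the vectors $\gamma_k\in\mathbb C^m$, $k\in S$. For $j\notin S$ define
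\begin{equation}
\gamma_j^S=b_S(\zeta_j)A_S(\zeta_j)\gamma_j,\qquad
X_j^S(t)=v_jt+\frac{\log\|\gamma_j^S\|}{2\eta_j}.
\label{state}
\end{equation}

\begin{proposition}\label{pair}
The field $\q_{L|C|R}$ is the $|C|$-soliton solution with data $(\zeta_j,\gamma_j^R)$, $j\in C$. For distinct $j,k\notin S$,
\begin{equation}
\gamma_j^{S\cup k}=b_k(\zeta_j)\,G_k(\zeta_j;\gamma_k^S)\,\gamma_j^S .
\label{law}
\end{equation}
\end{proposition}

\begin{proof}
Add the frozen solitons first. They give the matrix $\diag(b_L,A_R)$ and no field. For $j\in C$, \eqref{psi} gives
\begin{equation}
b_R(\zeta_j)\,\diag\bigl(b_L(\zeta_j),A_R(\zeta_j)\bigr)\psi_j
=\frac{\e^{-2\ii\theta_j}}{b_{C\setminus j}(\zeta_j)}\,e_0+\gamma_j^R .
\label{reduced}
\end{equation}
This is \eqref{psi} for the stated data. Formula \eqref{law} is \eqref{dress} applied to $A_{S\cup k}$.
\end{proof}

Given an \emph{ordering} of the solitons from left to right, assign to soliton $j$ the state $\gamma_j^S$ and the center $y_j=X_j^S(t)$, where $S$ is the set of solitons to its right. When $j$ passes its right neighbor $k$, the two states change as
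\begin{equation}
(\gamma_j^{S\cup k},\gamma_k^S)\longmapsto(\gamma_j^S,\gamma_k^{S\cup j}),
\label{collision}
\end{equation}
where $S$ is now the set to the right of both. All other states stay fixed. By \eqref{law}, this is an invertible map that depends only on $\zeta_j$ and $\zeta_k$. It is the pair collision of Theorem~3.1 in Ref.~\cite{Tsuchida}, where $\gamma_j$ is written as $\e^{-\alpha_j}\boldsymbol u_j^\dagger$. Every $\gamma_j^S$, and hence every $\q_{L|C|R}$, is obtained by pair collisions from the states of any one ordering. The result does not depend on the path, by (D1). This algebraic form of factorization is due to Refs.~\cite{Tsuchida,CZ}.

We call an ordering \emph{admissible at time $t$} if the centers $y_j$ are nondecreasing along it.

\begin{lemma}\label{order}
An admissible ordering exists at every time.
\end{lemma}

\begin{proof}
Put $\beta=|b_k(\zeta_j)|^2=|b_j(\zeta_k)|^2<1$, and let $\omega$ be the angle between the lines of $\gamma_j^S$ and $\gamma_k^S$. By \eqref{law},
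\[
\frac{\|\gamma_j^{S\cup k}\|^2}{\|\gamma_j^S\|^2}
=\frac{\|\gamma_k^{S\cup j}\|^2}{\|\gamma_k^S\|^2}
=\beta\bigl(1-(1-\beta)\cos^2\omega\bigr)=:\e^{-2\phi},\qquad\phi>0 .
\]
So \eqref{collision} increases $y_j$ by $\phi/(2\eta_j)$ and decreases $y_k$ by $\phi/(2\eta_k)$. It therefore increases $\sum_i\eta_iy_i^2$ by more than $\phi(y_j-y_k)$. An ordering that maximizes this sum has no neighbors with $y_j>y_k$.
\end{proof}

\section{Behavior of the $N$-soliton solution at finite time}

We compare $\q$ with $\q_{L|C|R}$ through
\begin{equation}
\Err(x,t)=\max\biggl\{\|\q-\q_{L|C|R}\|,\
\Bigl|\int_{-\infty}^x\bigl(\|\q\|^2-\|\q_{L|C|R}\|^2\bigr)\dd x'-4\sum_{j\in L}\eta_j\Bigr|\biggr\}.
\label{Err}
\end{equation}
Soliton $j$ has mass $4\eta_j$. The second entry thus tests whether the mass of the discarded solitons lies on the correct side of $x$.

As $x\to-\infty$, we have $\psi_j\to\gamma_j$. Hence $J_{00}\to0$ and $(J_{L|C|R})_{00}\to4\sum_{j\in L}\eta_j$. By \eqref{mass}, $\Err$ is at most the operator norm of $J-J_{L|C|R}$.

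Now freeze the solitons of $L\cup R$ one at a time, in any order. Suppose that soliton $j=j_n$ is frozen at step $n$. Let $M'$ and $\q'$ be the matrix and the field built from the current vectors of the other $N-1$ solitons. Put
\[
\chi=M'(\zeta_j)\psi_j,\qquad\chi^0=M'(\zeta_j)\psi_j^0,\qquad s_n=\|P(\chi)-P(\chi^0)\|.
\]
The number $s_n$ is the sine of the angle between the lines of $\chi$ and $\chi^0$. By (D1) we may add soliton $j$ last, so step $n$ changes $J$ by $4\eta_j(P(\chi^0)-P(\chi))$. Therefore
\begin{equation}
\Err\le\sum_n4\eta_{j_n}s_n,\qquad s_n\le\frac{\|\chi-\chi^0\|}{\|\chi^0\|}.
\label{tele}
\end{equation}

\begin{theorem}\label{det}
Let $\q$ be any $N$-soliton solution, and take an ordering that is admissible at time $t$. For $x\in\mathbb R$ and $r>0$, put $d_j=|y_j-x|$ and
\[
L=\{j:y_j\le x-r\},\qquad C=\{j:d_j<r\},\qquad R=\{j:y_j\ge x+r\}.
\]
Then
\begin{equation}
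\Err(x,t)\le\sum_{j\notin C}4\eta_j\,\e^{-2\eta_jd_j}
\prod_{k\ne j,\ d_k\le d_j}|b_k(\zeta_j)|^{-2}.
\label{detbound}
\end{equation}
\end{theorem}

\begin{proof}
We freeze from the outside in, so that the unfrozen solitons always form an interval of the ordering. As long as this interval is larger than $C$, the largest $d_j$ in it is attained at its left end with $j\in L$, or at its right end with $j\in R$. Freeze that soliton $j$ next. Let $L'$ and $R'$ be the sets already frozen, and let $B$ be the set of unfrozen solitons other than $j$. Then $d_k\le d_j$ for $k\in B$. Put $\beta=|b_B(\zeta_j)|$.

We have $M'=M''\diag(b_{L'},A_{R'})$, where $M''$ is a product of factors $G_k$, $k\in B$. Hence $\|M''(\zeta_j)\|\le1$ and $\|M''(\zeta_j)^{-1}\|\le\beta^{-1}$. By \eqref{reduced}, up to a common scalar factor, the diagonal matrix sends the two parts $z_je_0$ and $\gamma_j$ of $\psi_j$ to vectors of lengths
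\[
\ell_0=\beta^{-1}\e^{2\eta_j(x-v_jt)},\qquad\ell_1=\|\gamma_j^{R'}\| .
\]

If $j\in R$, then $y_j=X_j^{R'}(t)$, and so
\[
s_n\le\beta^{-1}\ell_0/\ell_1=\beta^{-2}\e^{-2\eta_jd_j}.
\]
If $j\in L$, then $y_j=X_j^{R'\cup B}(t)$. Repeated use of \eqref{law} gives $\|\gamma_j^{R'\cup B}\|\ge\beta^2\ell_1$, and so
\[
s_n\le\beta^{-1}\ell_1/\ell_0\le\beta^{-2}\e^{-2\eta_jd_j}.
\]
Inserting these bounds into \eqref{tele} proves \eqref{detbound}.
\end{proof}

\begin{corollary}\label{dilute}
Let $\eta_-=\min_j\eta_j$ and $\Lambda=\max_{j\ne k}\log(1/|b_k(\zeta_j)|)$. Suppose that at time $t$ some admissible ordering has no three centers in an interval of length less than $\ell$, where $\eta_-\ell\ge6\Lambda+1$. Take $r=\ell/2$. Then for every $x$ we have $|C|\le2$ and
\[
\Err(x,t)\le19\,\eta\,\e^{6\Lambda-\eta_-\ell}.
\]
\end{corollary}

\begin{proof}
The bound $|C|\le2$ is immediate. For $j\notin C$, the product in \eqref{detbound} has at most $4d_j/\ell+1\le6d_j/\ell$ factors, each at most $\e^{2\Lambda}$. With $\kappa=\eta_-\ell-6\Lambda\ge1$, the $j$th term is at most $4\eta\,\e^{-2\kappa d_j/\ell}$. For each integer $n\ge0$, at most four solitons have $d_j/\ell\in[n+\frac12,n+\frac32)$. The sum is thus at most $16\eta\,\e^{-\kappa}/(1-\e^{-2})$.
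\end{proof}

\noindent{\bf Remark 1.}
Let the velocities be distinct. For large $|t|$ the ordering by velocity is admissible, and its gaps grow linearly in $|t|$. Take $r$ to be half the smallest gap. Theorem~\ref{det} then shows that $\q$ is a sum of solitons \eqref{one}, with the states of that ordering, up to an exponentially small error. Together with \eqref{collision}, this is Tsuchida's theorem.

If, in addition, no three of the lines $x=v_jt+\log\|\gamma_j\|/(2\eta_j)$ meet at a point, then multiplying all the numbers $\log\|\gamma_j\|$ by a large factor makes Corollary~\ref{dilute} applicable at \emph{all} times, with $\ell$ as large as we please. The whole history of the field then consists of actual pair collisions.

\section{Factorization of an $N$-soliton collision at finite density}

The bound \eqref{detbound} becomes useless at high density, or when nearby solitons have nearly equal eigenvalues. We now choose the partition differently. Expand
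\[
\Omega=f_1\psi_1\wedge\dots\wedge f_N\psi_N=\sum_{S\subset\{1,\dots,N\}}\Omega_S,
\]
where $\Omega_S$ contains the part $\gamma_j$ of $\psi_j$ for $j\in S$ and the part $z_je_0$ for $j\notin S$. Put
\[
W_S=\|\Omega_S\|>0,\qquad W=\max_SW_S .
\]
For $j\notin S$, apply Lemma~\ref{volume} to the $N-1$ factors common to $\Omega_S$ and $\Omega_{S\cup j}$, and use \eqref{reduced} with $C=\{j\}$ and $R=S$. This gives
\begin{equation}
\frac{W_{S\cup j}}{W_S}=\exp\bigl(2\eta_j(X_j^S(t)-x)\bigr).
\label{ratio}
\end{equation}
So all ratios of the weights $W_S$ are determined by pair collisions.

At a given point $(x_0,t_0)$ and for $E>0$, define
\begin{equation}
\begin{gathered}
h_j=\log\frac{\max_{S\ni j}W_S}{\max_{S\not\ni j}W_S},\\
L=\{j:h_j<-E\},\qquad C=\{j:|h_j|\le E\},\qquad R=\{j:h_j>E\}.
\end{gathered}
\label{partition}
\end{equation}
For a single soliton, $h_1/(2\eta_1)$ is the signed distance from $x_0$ to its center.

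Call $S$ \emph{compatible} with a partition if $R\subset S\subset R\cup C$. If $S$ is incompatible with \eqref{partition}, then it omits some $j\in R$ or contains some $j\in L$. In either case $W_S<\e^{-E}W$. Consequently, for $0<\beta\le1$,
\begin{equation}
U:=\frac1{\|\Omega\|}\sum_{S\ \text{incompatible}}W_S
\ \le\ \frac{W}{\|\Omega\|}\,Z_\beta\,\e^{-(1-\beta)E},\qquad
Z_\beta:=\sum_S\Bigl(\frac{W_S}W\Bigr)^\beta .
\label{U}
\end{equation}

The next proposition shows that the value of $U$ at one point controls the error in a whole region. It holds for any partition.

\begin{proposition}\label{cone}
Let $U$ be evaluated at $(x_0,t_0)$, and put
\[
K(x,t)=\exp\biggl(2\eta\Bigl\{|x-x_0|+(v_*+8\eta)|t-t_0|
+2\Bigl|\int_{t_0}^t\|\q(x_0,t')\|\,\dd t'\Bigr|\Bigr\}\biggr).
\]
If $UK(x,t)\le1/4$, then $\Err(x,t)\le6\eta\,UK(x,t)$.
\end{proposition}

\begin{proof}
We may assume that $L\cup R$ is not empty. Let $D=\sum_ns_n$, so that $\Err\le4\eta D$ by \eqref{tele}.

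We first estimate $D$ at $(x_0,t_0)$, where $U\le1/4$. Let $\Omega^{(n)}$ be the exterior product after $n$ steps of freezing. It is the sum of those $\Omega_S$ that agree with the partition on $j_1,\dots,j_n$. Each incompatible term is removed at exactly one step, and no other term is removed. Hence
\[
\sum_n\|\Omega^{(n-1)}-\Omega^{(n)}\|\le U\|\Omega\|,\qquad
\|\Omega^{(n)}\|\ge(1-U)\|\Omega\| .
\]
Lemma~\ref{volume}, applied to $p=\psi_j-\psi_j^0$ and to $p=\psi_j^0$, gives
\[
\frac{\|\chi-\chi^0\|}{\|\chi^0\|}=\frac{\|\Omega^{(n-1)}-\Omega^{(n)}\|}{\|\Omega^{(n)}\|}.
\]
Thus $D(x_0,t_0)\le U/(1-U)\le\frac43U$.

Next we propagate this bound. By (D2), $\e^{\ii\theta_j}\chi$ and $\e^{\ii\theta_j}\chi^0$ are independent solutions of \eqref{Lax} with $\zeta=\zeta_j$ and the potential $\q'$. Let $H$ be the Hermitian part of the coefficient matrix of either equation in \eqref{Lax}. Differentiating $s_n=\|\chi\wedge\chi^0\|/(\|\chi\|\|\chi^0\|)$ with respect to the corresponding variable gives
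\[
\partial\log s_n=u^\dagger Hu-\frac{\chi^{0\dagger}H\chi^0}{\|\chi^0\|^2},
\]
where $u$ is a unit vector orthogonal to $\chi$ in the plane of $\chi$ and $\chi^0$. For the $x$-equation, $H=\eta_j\sigma$. For the $t$-equation, $H=4\xi_j\eta_j\sigma+2\ii\eta_jQ'$, where $Q'$ is built from $\q'$. Therefore
\[
|\partial_x\log s_n|\le2\eta,\qquad
|\partial_t\log s_n|\le2\eta\bigl(v_*+2\|\q'\|\bigr).
\]

The field before step $n$ differs from $\q$ by at most $4\eta D$, and from $\q'$ by at most $2\eta$. So wherever $D\le1/2$, we have $\|\q'\|\le\|\q\|+4\eta$ and
\[
|\partial_t\log D|\le2\eta\bigl(v_*+8\eta+2\|\q\|\bigr).
\]
Integrate this from $(x_0,t_0)$ to $(x_0,t)$. As long as $D\le1/2$, it gives $D\le\frac43UK\le\frac13$. By continuity, $D$ never reaches $1/2$ on this segment. Integrating $|\partial_x\log D|\le2\eta$ from $(x_0,t)$ to $(x,t)$ then gives $D(x,t)\le\frac43UK(x,t)$.
\end{proof}

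It remains to control the two factors $W/\|\Omega\|$ and $Z_\beta$ in \eqref{U}. The first measures cancellation among $2^N$ terms, and the second counts the large terms. We now introduce the only probabilistic assumption.

\begin{itemize}
\item[(H)] $\gamma_j=c_j\hat\gamma_j$, where the $\hat\gamma_j\ne0$ are fixed and the $c_j$ are independent complex random variables. The variable $\lambda_j=\log|c_j|$ has a probability density bounded by $\nu_j$, and $\sum_j\nu_j\le\nu$.
\end{itemize}

By \eqref{state}, $X_j^S(t)$ equals $\lambda_j/(2\eta_j)$ plus a nonrandom number. So (H) says that the incoming impact parameters are independent. For example, if all $\eta_j=\eta$ and the impact parameters are uniform on intervals of length $N/\rho$, we may take $\nu=\rho/(2\eta)$. The phases of the $c_j$ need not be random.

At every fixed $(x,t)$ we have $\Omega_S=c^Sw_S$, where $c^S=\prod_{j\in S}c_j$ and $w_S$ is a nonrandom vector. Both factors in \eqref{U} are therefore covered by the following lemma. Its induction is modeled on Pajor's proof of the Sauer--Shelah lemma \cite{Pajor}.

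\begin{lemma}\label{moment}
Let the $c_j$ be as in {\rm(H)}. Let $F=\sum_Sc^Sw_S$, where the $w_S$ are vectors of a complex normed space, not all zero. Put $\rho(F)=\|F\|/\max_S\|c^Sw_S\|$. Then
\[
\EE\,\rho(F)\le\e^{4\nu},\qquad\EE\,\rho(F)^{-1/2}\le\e^{6\nu}.
\]
\end{lemma}

\begin{proof}
For $a=1$ and $a=-1/2$ define
\[
g_1(\lambda)=\e^{-|\lambda|},\qquad g_{-1/2}(\lambda)=(1-\e^{-|\lambda|})^{-1/2}-1 .
\]
Their integrals over $\mathbb R$ are $I_1=2$ and $I_{-1/2}=4\log2<3$. We show by induction on $N$, for all normed spaces at once, that
\[
\EE\,\rho(F)^a\le K_N:=\prod_{j=1}^N(1+2I_a\nu_j).
\]
This implies the lemma. For $N=0$ we have $\rho(F)=1$.

Write $F=F_0+c_NF_1$, where $F_0$ and $F_1$ do not involve $c_N$. If one of them is the zero polynomial, the induction hypothesis applies directly. Otherwise both are almost surely nonzero, by the hypothesis for $a=-1/2$.

Consider the pair $\tilde F=(F_0,c_NF_1)$ in the direct sum of two copies of the space, with the maximum norm. Its largest monomial has the same norm as that of $F$, and $\rho(\tilde F)$ lies between $\rho(F_0)$ and $\rho(F_1)$. With $\lambda^0=\log(\|F_0\|/\|F_1\|)$, the triangle inequality gives
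\begin{equation}
1-\e^{-|\lambda_N-\lambda^0|}\le\frac{\rho(F)}{\rho(\tilde F)}\le1+\e^{-|\lambda_N-\lambda^0|}.
\label{triangle}
\end{equation}
Hence
\[
\rho(F)^a\le\rho(\tilde F)^a+\bigl(\rho(F_0)^a+\rho(F_1)^a\bigr)\,g_a(\lambda_N-\lambda^0).
\]
For fixed $c_N$, $\tilde F$ is a polynomial of the same kind in $N-1$ variables. So the first term has mean at most $K_{N-1}$. In the second term, integrate first over $c_N$, on which $F_0$, $F_1$ and $\lambda^0$ do not depend. Its mean is at most $2K_{N-1}I_a\nu_N$. The sum of the two bounds is $K_N$.
\end{proof}

Apply the second inequality of the lemma to $\Omega$. Apply the first to the $\ell^1$-valued polynomial $(W_S^\beta)_S$ in the variables $|c_j|^\beta$, whose logarithms have densities at most $\nu_j/\beta$. At every fixed $(x,t)$ we obtain
\begin{equation}
\EE\Bigl(\frac W{\|\Omega\|}\Bigr)^{1/2}\le\e^{6\nu},\qquad\EE\,Z_\beta\le\e^{4\nu/\beta}.
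\label{two}
\end{equation}

To use Proposition~\ref{cone} in the time direction, we also need a bound on the field that does not grow with $N$.

\begin{lemma}\label{field}
Under {\rm(H)}, $\EE\|\q(x,t)\|\le2\eta(1+33\nu)^2$ at every $(x,t)$.
\end{lemma}

\begin{proof}
Put $Y=Z_{1/2}W/\|\Omega\|$. Since $\|\Omega\|\le WZ_{1/2}$, we have $Y\ge1$. Use the partition \eqref{partition} at $(x,t)$ with the random threshold $E=2\log(4Y)$. Then $U\le1/4$ by \eqref{U}. Proposition~\ref{cone} and \eqref{amp} give $\|\q\|\le2\eta(1+|C|)$. With $a=1/(3+21\nu)$, the definition of $C$ gives
\[
|C|\le\sum_j(4Y)^a\e^{-a|h_j|/2}.
\]

Fix $j$ and write $\Omega=F_0+c_jF_1$. Let $Z^{(0)}$ and $Z^{(1)}$ be the quantities $Z_{1/2}$ formed from $F_0$ and $F_1$. Then $Z_{1/2}\le Z^{(0)}+Z^{(1)}$. As in \eqref{triangle},
\[
Y\le\frac{Y_j}{1-\e^{-|\lambda_j-\lambda^0|}},\qquad
Y_j=(Z^{(0)}+Z^{(1)})\max\bigl\{\rho(F_0)^{-1},\rho(F_1)^{-1}\bigr\}.
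\]
None of $Y_j$, $\lambda^0$ and $h_j-\lambda_j$ depends on $c_j$. Since $a\le1/3$, integration over $c_j$ gives
\[
\EE\bigl[Y^a\e^{-a|h_j|/2}\bigr]\le\nu_j\Bigl(\frac4a+I_{-1/2}\Bigr)\EE\,Y_j^a\le\frac{5\nu_j}a\,\EE\,Y_j^a .
\]
The bounds \eqref{two} hold for $F_0$ and $F_1$ as well. By H\"older's inequality,
\[
\EE\,Y_j^{1/3}\le(2\e^{8\nu})^{1/3}(2\e^{6\nu})^{2/3}\le\e^{1+7\nu}.
\]
Jensen's inequality then gives $\EE\,Y_j^a\le\e$. Thus
\[
\EE|C|\le15\cdot4^{1/3}\e\,\nu(1+7\nu)\le65\nu(1+7\nu),
\]
and $1+65\nu(1+7\nu)\le(1+33\nu)^2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $N$, $m$, the distinct eigenvalues $\zeta_j$ and the vectors $\hat\gamma_j$ be arbitrary, and assume {\rm(H)}. Fix $(x_0,t_0)\in\mathbb R^2$, $r,T\ge0$, $0<\delta<1$ and $E>0$. Put
\[
V=v_*+\frac{16\eta(1+33\nu)^2}{\delta},\qquad
\Delta=\delta^{-3}\exp\bigl(-E+4\sqrt{\nu E}+12\nu+2\eta(r+VT)\bigr).
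\]
Then the partition \eqref{partition} at $(x_0,t_0)$ satisfies
\begin{equation}
\EE|C|\le2\nu E .
\label{count}
\end{equation}
If $\Delta\le1/4$, then with probability at least $1-3\delta$,
\begin{equation}
\sup_{|x-x_0|\le r,\ |t-t_0|\le T}\Err(x,t)\le6\eta\Delta .
\label{final}
\end{equation}
In particular, for fixed $\nu$, $\delta$ and $\eta(r+VT)$, the accuracy $\eta\varepsilon$ is reached with
\[
\EE|C|\le2\nu\log(1/\varepsilon)+O\bigl(\sqrt{\log(1/\varepsilon)}\bigr)\qquad(\varepsilon\to0),
\]
uniformly in all other parameters.
\end{theorem}

\begin{proof}
The difference $h_j-\lambda_j$ does not depend on $c_j$. Hence $|h_j|\le E$ has probability at most $2E\nu_j$. Summing over $j$ gives \eqref{count}.

If $\Delta\le1/4$, then $E>16\nu$, so $\beta=2\sqrt{\nu/E}$ lies in $(0,1)$. By \eqref{two}, Lemma~\ref{field} and Markov's inequality, each of the following three bounds fails with probability at most $\delta$:
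\[
\frac W{\|\Omega\|}\le\frac{\e^{12\nu}}{\delta^2},\qquad
Z_\beta\le\frac{\e^{4\nu/\beta}}{\delta},\qquad
\int_{t_0-T}^{t_0+T}\|\q(x_0,t)\|\,\dd t\le\frac{4T\eta(1+33\nu)^2}{\delta}.
\]
The first two are evaluated at $(x_0,t_0)$. Suppose that all three hold. Since $\beta E+4\nu/\beta=4\sqrt{\nu E}$, \eqref{U} gives
\[
U\le\delta^{-3}\exp\bigl(-E+4\sqrt{\nu E}+12\nu\bigr).
\]
The third bound gives $K\le\e^{2\eta(r+VT)}$ throughout the box. So $UK\le\Delta\le1/4$ there, and Proposition~\ref{cone} yields \eqref{final}.

The last statement follows by solving $6\Delta=\varepsilon$ for $E$.
\end{proof}

\noindent{\bf Remark 2.}
The coefficient $2\nu$ cannot be lowered in a theorem valid for all $m$, whatever rule is used to choose the partition. Take $m=N\ge2\nu\log(1/\varepsilon)$, $\zeta_j=j\xi+\ii\eta$ and $\gamma_j=\e^{\lambda_j}e_j$. Let the $\lambda_j$ be independent and uniform on $[-N/(2\nu),N/(2\nu)]$.

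As $\xi\to\infty$, all $b_k(\zeta_j)\to1$ for $k\neq j$. By \eqref{dress}, the component $q_j(0,0)$ tends to $2\eta\sech\lambda_j$, uniformly in $\lambda_1,\dots,\lambda_N$. So for large $\xi$ we have $|q_j(0,0)|>\eta\varepsilon$ whenever $|\lambda_j|<\log(1/\varepsilon)$. On the other hand, each $\gamma_k^R$ is a multiple of $e_k$, so the $j$th component of $\q_{L|C|R}$ vanishes unless $j\in C$. A cluster that achieves the accuracy $\eta\varepsilon$ at $(0,0)$ must therefore contain every $j$ with $|\lambda_j|<\log(1/\varepsilon)$. The number of such $j$ is binomial with mean $2\nu\log(1/\varepsilon)$.

\medskip
\noindent{\bf Remark 3.}
Some assumption on the data is necessary. Choose the $\gamma_j$ so that every $\psi_j(0,0)$ is proportional to $e_0+e_1$. Then all projectors in \eqref{dress} coincide at the origin, and $\|\q(0,0)\|=2\sum_j\eta_j$. These are the known solutions of maximal amplitude (see, e.g., Ref.~\cite{GMM}). By \eqref{amp}, every partition then has $\Err(0,0)\ge2\sum_{j\notin C}\eta_j$. No soliton can be discarded at a cost smaller than its own amplitude.

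\section{Concluding remarks}

We have extended the factorization of an $N$-soliton collision from the asymptotic states to the field at finite time. Theorem~\ref{det} applies to every $N$-soliton solution. In the dilute regime it shows that the pair collisions are actual events, with exponentially small corrections. Theorem~\ref{main} applies at any density. It shows that the number of solitons that must be treated jointly in a given region depends on the density and the required accuracy, but not on $N$. Its hypothesis holds equally at all times, because time evolution adds only a nonrandom number to each center $X_j^S$.

Theorem~\ref{main} is a statement about each fixed box. It bounds the expected fraction of exceptional boxes in any finite family, but it does not exclude them, and it controls the size of the cluster only in the mean. The partition \eqref{partition} involves a maximum over all subsets, so we make no claim about computational cost. Finally, we have considered solutions without radiation. We leave open whether the local factorization survives on a background of radiation of finite density.

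\end{document}
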